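\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The Navier--Stokes--Korteweg system in the energy space]
{On the Cauchy problem for the two-dimensional Navier--Stokes--Korteweg
system: finite-energy initial data}
\author{Claude}
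\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two-dimensional compressible Navier--Stokes--Korteweg system,
with constant viscosity and capillarity, is locally well-posed in its energy
space, which is critical. The initial density has to be bounded away from zero.
It may be unbounded, and there is no restriction on the size of the data.
The solution is smooth for positive times and exists until a vacuum forms.
\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes--Korteweg system governs a viscous compressible fluid whose
free energy depends on the gradient of the density. It is the basic
diffuse-interface model for a liquid in contact with its vapor
(\cite{DS,AMW}). On the torus $\T^2=\R^2/\mathbb{Z}^2$, the density $\rho$ and
the velocity $u$ satisfy
\begin{equation}\label{NSK}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)
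=Lu+\kappa\rho\nabla\Delta\rho,
\end{aligned}
\right.
\end{equation}
where $Lu=\mu\Delta u+(\mu+\lambda)\nabla\dv u$. The coefficients are constants
with $\mu>0$, $\nu:=2\mu+\lambda>0$ and $\kappa>0$. Taking $\kappa\rho$ as a new
unknown, we may and do assume that $\kappa=1$. For rough densities the capillary
force is defined by the identity
\begin{equation}\label{kort}
\rho\nabla\Delta\rho=\tfrac12\nabla\Delta(\rho^2)
-\dv\big(\nabla\rho\otimes\nabla\rho+\tfrac12|\nabla\rho|^2\,\mathrm{Id}\big).
\end{equation}
The pressure $p\in C^\infty((0,\infty))$ need not be monotone. We only assume
that, for some constant $N_0$,
\begin{equation}\label{press}
p(s)\ge -N_0\quad\text{and}\quad |p'(s)|\le N_0s^{N_0}\qquad\text{for }s\ge1.
\end{equation}
This covers the laws $p=\rho^\gamma$ with $\gamma>0$, as well as polynomial
double-well free energies.

Set $W(s)=s\int_1^sp(y)y^{-2}\,dy$, so that $sW''(s)=p'(s)$. Smooth solutions
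satisfy
\begin{equation}\label{energy}
E(t)+\int_0^t\big(\mu\norm{\curl u}_{L^2}^2+\nu\norm{\dv u}_{L^2}^2\big)\,d\tau=E(0),
\end{equation}
where
$$
E=\int_{\T^2}\Big(\tfrac12\rho|u|^2+\tfrac12|\nabla\rho|^2+W(\rho)\Big)dx .
$$
The energy space is therefore given by
$(\rho,\sqrt\rho\,u)\in H^1\times L^2$. Apart from the pressure, which is of
lower order, the equations are preserved by the scaling
$$
\big(\rho,u\big)(t,x)\mapsto\big(\rho,\ell u\big)(\ell^2t,\ell x).
$$
In two dimensions this scaling also preserves $\norm{\nabla\rho}_{L^2}$ and
$\norm{\sqrt\rho\,u}_{L^2}$, so the energy space is critical. The same is true
of the two-dimensional incompressible Navier--Stokes equations, which are
well-posed in their energy space (see~\cite{LP}). The question considered here is
whether this also holds for~\eqref{NSK}. The obstacle is that the leading
coefficients depend on $\rho$, while $H^1(\T^2)$ is not contained in
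$L^\infty(\T^2)$.

Let us recall what is known. Local smooth solutions were constructed by Hattori
and Li~\cite{HL}, and strong solutions in bounded domains by
Kotschote~\cite{Ko}. Danchin and Desjardins~\cite{DD} proved the first results at
critical regularity, in the Besov space
$\dot B^{d/2}_{2,1}\times\dot B^{d/2-1}_{2,1}$. Charve, Danchin and
Xu~\cite{CDX} extended the small-data theory to critical spaces built on $L^q$
and proved Gevrey smoothing. In these works the density belongs to a space of
bounded continuous functions. Concerning the two-dimensional energy space,
Danchin and Desjardins~\cite{DD} obtained weak solutions near equilibrium under
the assumption that the density remains controlled from above and from below.
Haspot~\cite{H1} constructed weak solutions for particular density-dependent
capillarity coefficients.

More is known when the viscosity is proportional to the density. Global weak
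solutions were then obtained by Bresch, Desjardins and Lin~\cite{BDL} and by
Antonelli and Spirito~\cite{AS}. If in addition the capillarity is proportional
to $1/\rho$, there is a theory of strong solutions for rougher critical data
(Haspot~\cite{H2}). These results use algebraic structures that are absent
from~\eqref{NSK}. To our knowledge, neither existence nor uniqueness was known
for \eqref{NSK} with general finite-energy data, even for a short time and away
from vacuum.

\begin{definition}\label{def}
Let $A\ge1$. A pair $(\rho,u)$ of functions on $\T^2$ has \emph{size at most $A$}
if
$$
\rho\ge 1/A\quad\text{a.e.}\qquad\text{and}\qquad
\norm{\rho}_{H^1}+\norm{\sqrt\rho\,u}_{L^2}\le A .
$$
It is \emph{admissible} if this holds for some $A$. A \emph{finite-energy
solution} on $[0,T]$ is a distributional solution of \eqref{NSK} such that, for
some $A$, the pair $(\rho(t),u(t))$ has size at most $A$ for almost every $t$,
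and such that
$$
\cD(t):=1+\norm{u(t)}_{H^1}^2+\norm{\sqrt{\rho(t)}}_{H^2}^2
$$
belongs to $L^1(0,T)$.
\end{definition}

For such a solution $(\rho,\rho u)$ is Lipschitz in time with values in $H^{-3}$,
with a constant depending only on $A$. This gives a meaning to the initial
condition. The quantity $\cD$ is the dissipation that comes with the energy (see
Lemma~\ref{L:entropy}).

We can now state the main theorem.

\begin{theorem}\label{main}
Let $(\rho_0,u_0)$ be admissible. There exist $T^*\in(0,+\infty]$ and a pair
$(\rho,u)$, which is a finite-energy solution with these data on $[0,T]$ for
every $T<T^*$, with the following properties.

$i)$ One has $(\rho,\sqrt\rho\,u)\in C^0([0,T^*);H^1\times L^2)$, the identity
\eqref{energy} holds, and $(\rho,u)\in C^\infty((0,T^*)\times\T^2)$.

$ii)$ If a finite-energy solution on some interval $[0,T]$ has the same data,
then $T<T^*$ and this solution coincides with $(\rho,u)$.

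$iii)$ If $T^*<+\infty$, then $\liminf_{t\to T^*}\min_x\rho(t,x)=0$.
\end{theorem}

We comment on the statement and on the proof.

$\bullet$ The initial density may be unbounded on every open set, and then the
system is not uniformly parabolic. Indeed, if one neglects the pressure and
linearizes around a constant density $R$, the density perturbation solves
$$
\partial_t^2a-\frac{\nu}{R}\Delta\partial_ta+R\Delta^2a=0,
$$
for which the ratio of damping to frequency is of order $R^{-3/2}$. We will prove
two estimates, one derivative above and one derivative below the energy, whose
growth rate is $R^2\cD$ when $\rho\le R$. The exponent $2$ is the largest that
our argument allows, since the $H^1$ bound makes $R^2$ at most logarithmic in a
higher norm.

$\bullet$ By statement $iii)$, an upper bound for the density plays no role in
the continuation of solutions. We do not prove that a vacuum cannot form, and we
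do not construct solutions beyond $T^*$. Global existence for large data is
thus not settled here.

$\bullet$ Without a lower bound for the density one should not expect smoothing,
even for small energy. Here is an example on $\R^2$, with $p=\rho^2/2$ and $u=0$.
Let $I_0,K_0$ be the modified Bessel functions. Put
$\rho=1-K_0(|x|)/K_0(\eps)$ for $|x|\ge\eps$ and
$\rho=c\,(1-I_0(|x|)/I_0(\eps))$ for $|x|\le\eps$, where $c>0$ makes
$|\nabla\rho|$ continuous. On each side of the circle $|x|=\eps$ the function
$\Delta\rho-\rho$ is constant, and the stress in \eqref{kort} is continuous
across the circle. So this is a steady weak solution. It is not $C^1$, although
$\norm{\rho-1}_{H^1}^2=O(1/|\log\eps|)$.

\smallskip

The dependence on the data is described by the next result.

\begin{theorem}\label{T2}
$i)$ Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be finite-energy solutions on $[0,T]$
of size at most $A$, with dissipations $\cD_1$ and $\cD_2$. Then
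$$
d(t):=\norm{\rho_1(t)-\rho_2(t)}_{L^2}+\norm{(\rho_1u_1-\rho_2u_2)(t)}_{H^{-1}}
$$
satisfies, with a constant $C$ depending only on $A,\mu,\lambda,p$,
$$
d(t)\le C\,d(0)^{\theta(t)},\qquad
\theta(t)=\frac12\exp\Big(-C\int_0^t(\cD_1+\cD_2)\,d\tau\Big).
$$

$ii)$ Let $c_0>0$ and let $\cK$ be a compact subset of $H^1\times L^2$ made of
pairs $(\rho_0,\sqrt{\rho_0}\,u_0)$ with $\rho_0\ge c_0$. There is $T>0$ such
that, for all data in $\cK$, one has $T^*>T$ and $\rho\ge c_0/2$ on $[0,T]$. The
map sending the data to $(\rho,\sqrt\rho\,u)$ is continuous from $\cK$ to
$C^0([0,T];H^1\times L^2)$.
\end{theorem}

Several ingredients of the proof come from earlier work. Cross terms that
recover a dissipation for the density go back to Matsumura and
Nishida~\cite{MN}, and were used for capillary fluids in \cite{DD,BDL}. The use
of a logarithmic Sobolev embedding to close a Gronwall argument is due to Brezis
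and Gallouet~\cite{BG}. Local regularity under a small critical quantity is
familiar from Struwe's work on the harmonic map flow~\cite{St}. Alazard and
Nguyen~\cite{AN} propagate a pointwise bound for the Muskat equation by making
the critical dissipation small on a time interval that depends on the profile of
the data, and we treat the lower bound for $\rho$ in this way. The uniqueness
proof ends with a logarithmic inequality in the manner of Yudovich~\cite{Yu}. It
works one derivative below the energy, as Li, Titi and Xin~\cite{LTX} do for
liquid crystals.

\section{Proof}

\subsection{Notations and functional inequalities}

We write $\norm{\cdot}_q$ for the norm of $L^q(\T^2)$ and
$D_t=\partial_t+u\cdot\nabla$. Unless otherwise stated, $C$ and $c$ are positive
constants depending only on $A,\mu,\lambda,p$, and $N$ is a large exponent
depending only on $p$. They may change from line to line. A smooth solution is a
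$C^\infty$ solution with $\rho>0$. It satisfies
\begin{equation}\label{nc}
D_t\rho+\rho\dv u=0,\qquad
D_tu=\rho^{-1}Lu+\nabla\Delta\rho-\nabla W'(\rho).
\end{equation}

\begin{proposition}\label{P:smooth}
Smooth data with positive density give rise to a unique smooth solution on some
time interval.
\end{proposition}

This is classical, and we recall the reason in \S\ref{S:smooth}. By
\eqref{press}, the function $W(s)/s$ is bounded below on $[c_0,\infty)$ for each
$c_0>0$. Hence \eqref{energy} and the conservation of mass show that, as long as
$\rho\ge c_0$, a smooth solution has size at most $A$, where $A$ depends only on
$c_0$ and on the size of the data.

We will use the inequalities of Ladyzhenskaya and of Brezis--Gallouet~\cite{BG}:
\begin{equation}\label{LBG}
\norm{f}_4^2\le C\norm{f}_2\norm{f}_{H^1},\qquad
\norm{f}_\infty^2\le C(1+\norm{f}_{H^1}^2)\log(e+\norm{f}_{H^2}).
\end{equation}

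\begin{lemma}\label{L:weights}
Assume that $\rho\ge1/A$ and $\norm{\rho}_{H^1}\le A$. Then
\begin{equation}\label{WL}
\int\rho|f|^4\,dx\le C\norm{\sqrt\rho\,f}_2^2\norm{f}_{H^1}^2,
\end{equation}
and the operator $\Pi=\nabla(1-\Delta)^{-1}\dv$ satisfies
\begin{equation}\label{WQ}
\norm{\sqrt\rho\,\Pi w}_2\le C\norm{\sqrt\rho\,w}_2 .
\end{equation}
If $(\rho,u)$ has size at most $A$, then
\begin{gather}
\int\Big(\rho|u|^4+\frac{|\nabla\rho|^4}{\rho}
+\frac{|\nabla^2\rho|^2}{\rho}\Big)dx\le C\cD,\label{WD}\\
\norm{\rho}_\infty^2\le C\log(e+\cD).\label{WR}
\end{gather}
\end{lemma}

\begin{proof}
Set $\sigma=\sqrt\rho$, so that $\norm{\nabla\sigma}_2\le C$. Since
$W^{1,1}\subset L^2$,
$$
\norm{\sigma|f|^2}_2\le C\norm{\sigma f}_2\norm{f}_{H^1}
+C\norm{\nabla\sigma}_2\norm{f}_4^2 ,
$$
and \eqref{WL} follows from \eqref{LBG}.

For \eqref{WQ} it suffices to bound the commutator $[\sigma,\Pi]$ on $L^2$. This
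is an elementary case of the theorem of Coifman, Rochberg and Weiss~\cite{CRW}.
The symbol of $\Pi$ satisfies
$|\Pi(k)-\Pi(l)|\le C|k-l|\langle k\rangle^{-1/2}\langle l\rangle^{-1/2}$, so
$$
|\langle[\sigma,\Pi]w,g\rangle|\le C\sum_{k,l}|k-l||\hat\sigma(k-l)|
\frac{|\hat w(l)|}{\langle l\rangle^{1/2}}\frac{|\hat g(k)|}{\langle k\rangle^{1/2}}
\le C\norm{\nabla\sigma}_2\norm{w}_2\norm{g}_2,
$$
by Parseval's identity, H\"older's inequality and the embedding
$H^{1/2}\subset L^4$.

To get \eqref{WD}, apply \eqref{WL} to $f=u$ and to $f=\nabla\sigma$, and use
$\nabla^2\rho=2\sigma\nabla^2\sigma+2\nabla\sigma\otimes\nabla\sigma$. Finally
$\norm{\rho}_{H^2}\le C\norm{\sigma}_{H^2}^2\le C\cD$, which gives \eqref{WR}.
\end{proof}

\subsection{An estimate of the dissipation}

The identity \eqref{energy} controls $\nabla u$ in $L^2_{t,x}$. We show that it
controls all of $\cD$, with no upper bound for the density.

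\begin{lemma}\label{L:entropy}
For each $A$ there is $M\ge1$ with the following property. For any smooth
solution of size at most $A$ on $[s,t]$, the functional
$$
I=\int u\cdot\nabla\log(M+\rho)\,dx
$$
satisfies $|I|\le C$ and
\begin{equation}\label{entropy}
\int_s^t\cD\,d\tau\le C\Big(|I(t)-I(s)|+(t-s)+\int_s^t\norm{\nabla u}_2^2\,d\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
The bound for $I$ is immediate. Set $G=\sqrt{M+\rho}$ and $\ell=\log(M+\rho)$.
Then
$$
\Delta\rho\,\Delta\ell=4\Big(|\Delta G|^2-\frac{|\nabla G|^4}{G^2}\Big).
$$
Since $\nabla G$ has mean zero and $\norm{\nabla G}_2^2\le A^2/M$, we have
$$
\int\frac{|\nabla G|^4}{G^2}\,dx\le\frac{C_0A^2}{M^2}\norm{\Delta G}_2^2
$$
with an absolute constant $C_0$. Fix $M\ge1$ with $M^2\ge2C_0A^2$. Then
$\int\Delta\rho\,\Delta\ell\ge2\norm{\Delta G}_2^2$, and also
$\norm{\nabla G}_4^2\le C\norm{\Delta G}_2$. By \eqref{nc},
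\begin{align*}
\ddt I+\int\Delta\rho\,\Delta\ell
={}&\int Lu\cdot\frac{\nabla\ell}{\rho}
+\int\frac{\rho}{M+\rho}(\dv u)^2-4\int W''(\rho)|\nabla G|^2\\
&+\int(u\dv u-u\cdot\nabla u)\cdot\nabla\ell .
\end{align*}
The gradient of $\rho^{-1}\nabla\ell$ is bounded by
$C(|\nabla^2G|+|\nabla G|^2)$, and $\norm{W''(\rho)}_2\le C$ by \eqref{press}.
So the four terms on the right are bounded, up to a constant, by
$$
\norm{\nabla u}_2\norm{\Delta G}_2,\qquad\norm{\nabla u}_2^2,\qquad
\norm{\Delta G}_2,\qquad\norm{u}_{H^1}^{3/2}\norm{\Delta G}_2^{1/2}.
$$
Thus $\ddt I+\norm{\Delta G}_2^2\le C(1+\norm{\nabla u}_2^2)$. In the range
$\rho\ge1/A$, the function $\sqrt\rho=\sqrt{G^2-M}$ has bounded first and second
derivatives with respect to $G$. Hence
$\cD\le C(1+\norm{\nabla u}_2^2+\norm{\Delta G}_2^2)$, and \eqref{entropy}
follows.
\end{proof}

\subsection{Sobolev estimates}

Let $(\rho,u)$ be a smooth solution of size at most $A$. Its derivatives, with or
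without a cut-off, solve linear systems of the form
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&D_ta+\dv(\rho v)=f_1+f_2,\\
&\rho D_tv-Lv-\rho\nabla\Delta a=g+\dv F .
\end{aligned}
\right.
\end{equation}
Let $R\ge1$ be a constant such that $\rho\le R$ on the supports of $a$, $v$ and
the source terms. For a small constant $\eta>0$, independent of $R$, we set
$$
X=\int\Big(\rho|v|^2+|\nabla a|^2+\frac\eta R\,v\cdot\nabla a\Big)dx,\qquad
\cQ=\norm{v}_{H^1}^2+\frac1R\norm{\nabla a}_{H^1}^2 .
$$
Then $X$ is comparable to $X_0=\int(\rho|v|^2+|\nabla a|^2)\,dx$. The nonlinear
terms will be measured by
$$
\cN=\int\big(|u|^2+|\nabla\rho|^2+|\nabla u|+|\nabla^2\rho|\big)
\big(|v|^2+|\nabla a|^2\big)\,dx+R\int|\nabla u||v|^2\,dx .
$$
By \eqref{WD}, the first factor in the first integral has $L^2$ norm at most
$C(R\cD)^{1/2}$ on $\{\rho\le R\}$. Moreover $\norm{v}_4^2\le C(X\cQ)^{1/2}$ and
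$\norm{\nabla a}_4^2\le C(RX\cQ)^{1/2}$. So $\cN\le CR(\cD X\cQ)^{1/2}$ and, for
every $\beta>0$,
\begin{equation}\label{N}
\cN+(\cQ\cN)^{1/2}\le\beta\cQ+C_\beta R^2\cD X .
\end{equation}

\begin{lemma}\label{L:lin}
If $\eta$ is small enough, smooth solutions of \eqref{lin} satisfy
\begin{align*}
\ddt X+c\,\cQ\le{}&CR^2\cD X
+C\int|\nabla f_1||\nabla a|+C\int|g|\Big(|v|+\frac{|\nabla a|}{R}\Big)\\
&+C\norm{f_1}_2^2+CR\norm{f_2}_2^2+C\norm{F}_2^2 .
\end{align*}
\end{lemma}

\begin{proof}
Multiply the second equation by $v$. By the first equation,
$$
\int\rho v\cdot\nabla\Delta a=\int\Delta a\,(D_ta-f_1-f_2),
$$
and an integration by parts bounds $\int\Delta a\,(u\cdot\nabla a)$ by
$C\int|\nabla u||\nabla a|^2$. Hence
\begin{align*}
\frac12\ddt X_0+\min(\mu,\nu)\norm{\nabla v}_2^2\le{}&C\cN
+\int|\nabla f_1||\nabla a|+\norm{f_2}_2\norm{\Delta a}_2\\
&+\int|g||v|+\norm{F}_2\norm{\nabla v}_2 .
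\end{align*}
Next,
$$
\ddt\int v\cdot\nabla a\le\int D_tv\cdot\nabla a-\int(\dv v)\,D_ta+C\cN .
$$
We insert the equations and integrate by parts in the terms containing
$\nabla\Delta a$, $Lv$ and $\dv F$. This gives
\begin{align*}
\int D_tv\cdot\nabla a\le{}&-\norm{\Delta a}_2^2+C\int|g||\nabla a|\\
&+C\big(\norm{\nabla v}_2+\norm{F}_2\big)\big(\norm{\Delta a}_2+\cN^{1/2}\big),\\
-\int(\dv v)\,D_ta\le{}&CR\norm{\nabla v}_2^2
+C\norm{\nabla v}_2\big(\cN^{1/2}+\norm{f_1}_2+\norm{f_2}_2\big).
\end{align*}
Therefore
\begin{align*}
\ddt\int v\cdot\nabla a+\frac12\norm{\Delta a}_2^2\le{}&
CR\norm{\nabla v}_2^2+C\cN+C\int|g||\nabla a|\\
&+C\big(\norm{f_1}_2^2+\norm{f_2}_2^2+\norm{F}_2^2\big).
\end{align*}
Multiply this by $\eta/R$ and add twice the inequality for $X_0$. For small
$\eta$ the term $C\eta\norm{\nabla v}_2^2$ is absorbed. We conclude with Young's
inequality, the bound $\norm{v}_2^2\le CX$, and \eqref{N}.
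\end{proof}

When the lemma is applied to a finite family of pairs $(a,v)$, the quantities
$|a|,|v|,X,\cQ,\cN$ refer to the whole family. As a first application, we show
that a bound in $H^2\times H^1$ controls all derivatives.

\begin{lemma}\label{L:high}
Consider a smooth solution on $[t_1,t_2]$ with $\rho\ge1/B$ and
$\norm{\rho}_{H^2}+\norm{u}_{H^1}\le B$. For every $k$, the norm
$\norm{(\rho,u)(t_2)}_{H^k}$ is bounded in terms of $B$, $k$ and $t_2-t_1$.
\end{lemma}

\begin{proof}
In this proof the constants depend on $B$ and $k\ge2$. In particular $\rho$ and
$\cD$ are bounded. Set $V=(\nabla\rho,u)$. For $|\alpha|=k$, the pair
$(a,v)=\partial^\alpha(\rho,u)$ solves \eqref{lin} with $f_1=0$, $F=0$ and
\begin{align*}
f_2&=u\cdot\nabla a+\dv(\rho v)-\partial^\alpha\dv(\rho u),\\
g&=\rho\big([\partial^\alpha,\rho^{-1}]Lu-[\partial^\alpha,u\cdot\nabla]u
-\partial^\alpha\nabla W'(\rho)\big).
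\end{align*}
Moser's product and composition estimates give
$$
\norm{f_2}_2\le C\norm{V}_\infty\norm{V}_{H^k},\qquad
\norm{g}_2\le C(1+\norm{V}_\infty)\norm{V}_{H^{k+1}} .
$$
By Lemma~\ref{L:lin}, $\ddt X+c\,\cQ\le C(1+\norm{V}_\infty^2)(1+X)$. Since $V$
is bounded in $H^1$, we have $\norm{V}_\infty^2\le C\log(e+X)$ by \eqref{LBG},
and $X^{k/(k-1)}\le C(1+\cQ)$ by interpolation. Thus
$\ddt X+cX^{k/(k-1)}\le C$, and so $X(t_2)\le C(1+(t_2-t_1)^{1-k})$.
\end{proof}

\subsection{Estimate of the oscillation of the density}

Fix a point $(t_0,x_0)$ and $0<r\le1/4$. Let $B_s$ be the disc of center $x_0$
and radius $s$, and let
$Q_\theta=[t_0-\theta^2r^2,t_0]\times B_{\theta r}$. We denote by $\bar\rho(t)$
the mean of $\rho(t)$ over $B_r$, and we set
$$
K=\sup_{t_0-r^2\le t\le t_0}\bar\rho(t).
$$
For a solution of size at most $A$ one has $1/A\le K\le A/r$. It is essential
that the threshold in the next statement does not depend on $K$.

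\begin{proposition}\label{P:osc}
For each $A$ there is $\eps_0\in(0,1]$ with the following property. Consider a
smooth solution of size at most $A$ on $[t_0-r^2,t_0]$ such that
$$
\int_{t_0-r^2}^{t_0}\cD\,dt\le\eps_0 .
$$
Let $\omega\in(0,A]$ be an upper bound for $\norm{\nabla\rho(t)}_{L^2(B_r)}$ on
this interval. Then
\begin{gather}
|\rho(t,x)-\bar\rho(t)|\le CK\sqrt\omega\qquad\text{on }Q_{1/2},\label{osc}\\
\norm{\nabla^2\rho(t_0)}_{L^2(B_{r/2})}+\norm{\nabla u(t_0)}_{L^2(B_{r/2})}
\le Cr^{-1}e^{CK^2}.\label{H2}
\end{gather}
\end{proposition}

\begin{proof}
Let $R_\theta=\max(1,\sup_{Q_\theta}\rho)$. Given $1/2\le\theta<\theta'\le1$,
set
$$
\theta''=\tfrac12(\theta+\theta'),\qquad\delta=(\theta''-\theta)r,\qquad
R=R_{\theta'}.
$$
The constants in Steps 1 and 2 do not depend on $\eps_0$.

\emph{Step 1: a local estimate in $H^2\times H^1$.}
Choose a smooth function $0\le\chi\le1$, equal to $1$ on $Q_{\theta''}$ and
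vanishing outside $Q_{\theta'}$ for $t\le t_0$, with
$|\partial_t\chi|\le C\delta^{-2}$ and $|\nabla^k\chi|\le C\delta^{-k}$ for
$k\le3$. For $j=1,2$ put $a_j=\chi\partial_j\rho$ and $v_j=\chi\partial_ju$.
Differentiating \eqref{nc}, we obtain the first equation of \eqref{lin} with
$$
f_1=-(\partial_j\rho)\,\chi\dv u,\qquad
f_2=(\partial_j\rho)D_t\chi+\rho\,\partial_ju\cdot\nabla\chi .
$$
We obtain the second equation with the right-hand side
\begin{multline*}
-\rho v_j\cdot\nabla u-\frac{\partial_j\rho}{\rho}\chi Lu
+\rho(\partial_ju)D_t\chi\\
-[L,\chi]\partial_ju-\rho[\nabla\Delta,\chi]\partial_j\rho
-\chi\rho\nabla\big(W''(\rho)\partial_j\rho\big).
\end{multline*}
On the second line we take one derivative out of the terms of highest order.
Omitting indices,
\begin{align*}
\nabla\chi\,\nabla^2u&=\dv(\nabla\chi\,\nabla u)-\nabla^2\chi\,\nabla u,\\
\rho\nabla\chi\,\nabla^3\rho&=\dv(\rho\nabla\chi\,\nabla^2\rho)
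-\nabla(\rho\nabla\chi)\nabla^2\rho,\\
\chi\rho\nabla(W''\partial_j\rho)&=\nabla(\chi p'\partial_j\rho)
-W''\partial_j\rho\,\nabla(\chi\rho).
\end{align*}
Note that $\chi\dv u$ is a sum of components of $v$, and that
$|\chi Lu|\le C(|\nabla v|+\delta^{-1}|\nabla u|)$. Let $Z$ be equal to
$$
|\nabla u|+|\nabla^2\rho|+\big(\delta^{-1}+|u|+|\nabla\rho|\big)|\nabla\rho|
$$
on the support of $\chi$, and to $0$ elsewhere. Then $|v|+|\nabla a|\le CZ$, and
$\norm{Z}_2^2\le C(R\cD+\delta^{-2})$ by \eqref{WD}. We have put the system in
the form \eqref{lin}, with $g=g_1+g_2$ and
\begin{gather*}
|f_1|\le C|\nabla\rho||v|,\qquad
|\nabla f_1|\le C\big(|\nabla^2\rho||v|+|\nabla\rho||\nabla v|\big),\\
|g_1|\le C\big(R|\nabla u||v|+|\nabla\rho||\nabla v|\big),\\
|f_2|+|F|\le CR^N\delta^{-1}Z,\qquad
|g_2|\le CR^N\delta^{-1}Z\big(\delta^{-1}+|u|+|\nabla\rho|\big).
\end{gather*}
In Lemma~\ref{L:lin}, the terms $f_1$ and $g_1$ contribute at most
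$C\cN+C(\cQ\cN)^{1/2}$. By the Cauchy--Schwarz inequality, the terms $f_2$, $F$
and $g_2$ contribute at most $C\cN+CR^N\delta^{-2}\norm{Z}_2^2$. So \eqref{N}
gives
$$
\ddt X\le CR^2\cD X+CR^N\delta^{-2}(\cD+\delta^{-2}).
$$
Since $X$ vanishes at time $t_0-r^2$ and $\delta\le r$, Gronwall's lemma yields
\begin{equation}\label{locH2}
\norm{\nabla^2\rho(t)}_{L^2(B_{\theta''r})}+\norm{\nabla u(t)}_{L^2(B_{\theta''r})}
\le C\,r\delta^{-2}R^Ne^{C_1\eps_0R^2}
\end{equation}
for $t_0-\theta^2r^2\le t\le t_0$, with a constant $C_1$ of the same type as $C$.

\emph{Step 2: a pointwise estimate.}
Let $(t,x)\in Q_\theta$ and $0<s\le\delta$, and let $\rho_s$ be the mean of
$\rho(t)$ over the disc $B(x,s)\subset B_{\theta''r}$. An affine function takes
its mean value at the center of a disc, so the Sobolev and Poincar\'e
inequalities give
$$
|\rho(t,x)-\rho_s|\le Cs\norm{\nabla^2\rho(t)}_{L^2(B(x,s))}.
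$$
We also have the Trudinger--Poincar\'e inequality
$\norm{\rho-\bar\rho}_{L^q(B_r)}\le C\sqrt q\,r^{2/q}\omega$ for $q\ge2$. Taking
$q=2\log(er/s)$ and using H\"older's inequality, we find
$$
|\rho_s-\bar\rho(t)|^2\le C\omega^2\log(er/s).
$$
Choose $s=(\omega/A)\,\delta^2r^{-1}R^{-N}e^{-C_1\eps_0R^2}$, with the exponent
$N$ of \eqref{locH2}. Then, on $Q_\theta$,
\begin{equation}\label{point}
|\rho-\bar\rho|^2\le C\omega^2\Big(1+\log\frac A\omega
+\log\frac1{\theta'-\theta}+\log R_{\theta'}+\eps_0R_{\theta'}^2\Big).
\end{equation}

\emph{Step 3: iteration.}
We first use \eqref{point} with $\omega=A$. If $\eps_0$ is small enough, we
obtain
$$
R_\theta^2\le\frac12R_{\theta'}^2+CK^2+C\log\frac1{\theta'-\theta},
$$
where additive constants were absorbed thanks to $K\ge1/A$. Iterate along
$\theta_i=1-2^{-i-2}$, $i\ge0$. Since $R_1$ is finite, this gives
$R_{3/4}\le CK$. Now take $\theta=1/2$ and $\theta'=3/4$. Then \eqref{locH2}
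gives \eqref{H2}, and \eqref{point} gives
$|\rho-\bar\rho|^2\le C\omega^2(\log(A/\omega)+K^2)\le C\omega K^2$.
\end{proof}

\begin{corollary}\label{C:reg}
$i)$ Let $0<r\le1/4$. If a smooth solution has size at most $A$ on
$[t_0-2r^2,t_0]$ and $\int_{t_0-2r^2}^{t_0}\cD\,dt\le\eps_0$, then
$\norm{(\rho,u)(t_0)}_{H^k}$ is bounded in terms of $A$, $r$ and $k$.

$ii)$ A smooth solution on a bounded interval $[t_1,T)$ such that $\inf\rho>0$
extends smoothly beyond $T$.
\end{corollary}

\begin{proof}
For $i)$, cover $\T^2$ by discs of radius $r/2$. By \eqref{H2} the solution is
bounded in $H^2\times H^1$ on $[t_0-r^2,t_0]$, and Lemma~\ref{L:high} applies.

For $ii)$, the size is bounded and $\cD\in L^1(t_1,T)$, by \eqref{energy} and
Lemma~\ref{L:entropy}. So $i)$ applies, with a fixed $r$, at all times close to
$T$. The solution then has a smooth limit at time $T$, and we continue it by
Proposition~\ref{P:smooth}.
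\end{proof}

\subsection{A lower bound for the density, for data of any size}

\begin{proposition}\label{P:low}
Let $c_0>0$ and let $\cK'$ be a relatively compact subset of $H^1\times L^2$ made
of smooth pairs $(\rho_0,\sqrt{\rho_0}\,u_0)$ with $\rho_0\ge c_0$. There is
$T>0$ such that all the corresponding smooth solutions exist on $[0,T]$ and
satisfy $\rho\ge c_0/2$ there.
\end{proposition}

\begin{proof}
By Corollary~\ref{C:reg}, a solution exists at least until the minimum of its
density reaches $c_0/2$. If the statement is false, there are solutions
$(\rho^n,u^n)$ for which this first happens at times $T_n\to0$, at some points
$x_n$. On $[0,T_n]$ they have size at most $A$, with $A$ independent of $n$. Set
$z^n=\sqrt{\rho^n}\,u^n$. We may assume that $(\rho^n,z^n)(0)$ converges in
$H^1\times L^2$ to some pair $(\rho_*,z_*)$.

Let $t_n\in[0,T_n]$ be arbitrary. The functions $(\rho^n,\rho^nu^n)$ are
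uniformly Lipschitz in time with values in $H^{-3}$. Hence $\rho^n(t_n)$ tends to
$\rho_*$ weakly in $H^1$ and strongly in every $L^q$ with $q<\infty$, and
$z^n(t_n)$ tends to $z_*$ weakly in $L^2$. In particular
$\int W(\rho^n(t_n))\to\int W(\rho_*)$. So \eqref{energy} implies
$$
\limsup_{n\to\infty}\Big(\norm{(\nabla\rho^n,z^n)(t_n)}_2^2
+c\int_0^{t_n}\norm{\nabla u^n}_2^2\,dt\Big)\le\norm{(\nabla\rho_*,z_*)}_2^2 .
$$
It follows that $(\rho^n,z^n)(t_n)\to(\rho_*,z_*)$ strongly in $H^1\times L^2$,
and that the time integral tends to $0$.

This has two consequences. First, the functional
$$
I=\int\frac{z\cdot\nabla\rho}{\sqrt\rho\,(M+\rho)}\,dx
$$
has the same limit at times $0$ and $T_n$. By \eqref{entropy},
$\int_0^{T_n}\cD_n\,dt\to0$. Second, set $r=\sqrt{T_n}$ and $B=B(x_n,r)$. The
sequence $(t_n)$ was arbitrary and $|B|\to0$, so there are numbers $\omega_n>0$
tending to $0$ such that
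$$
\sup_{0\le t\le T_n}\norm{(\nabla\rho^n,z^n)(t)}_{L^2(B)}\le\omega_n .
$$

For large $n$ we apply Proposition~\ref{P:osc} at the point $(T_n,x_n)$, with
this radius $r$. Let $\bar\rho$ and $K$ be the corresponding quantities, so that
$K\ge\bar\rho(0)\ge c_0$. Take a smooth probability density $\phi$ supported in
$B$, with $\phi\le Cr^{-2}$ and $|\nabla\phi|\le Cr^{-3}$. Poincar\'e's
inequality gives $|\int\rho^n\phi-\bar\rho|\le C\omega_n$, and the continuity
equation gives
$$
\Big|\ddt\int\rho^n\phi\,dx\Big|\le Cr^{-3}\Big(\int_B\rho^n\,dx\Big)^{1/2}\omega_n
\le Cr^{-2}K^{1/2}\omega_n .
$$
Thus the oscillation of $\bar\rho$ on $[0,T_n]$ is at most $CK\omega_n$.
Together with \eqref{osc}, this yields
$$
\frac{c_0}2=\rho^n(T_n,x_n)\ge K\big(1-C\omega_n-C\sqrt{\omega_n}\big).
$$
Since $K\ge c_0$, this is impossible for large $n$.
\end{proof}

\subsection{Uniqueness}

In this paragraph we prove statement $i)$ of Theorem~\ref{T2}. No smoothness is
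assumed. Set $\cD=\cD_1+\cD_2$ and
$$
b=\rho_1-\rho_2,\qquad w=u_1-u_2,\qquad m=\rho_1u_1-\rho_2u_2,\qquad
h=\log\frac{\rho_1}{\rho_2}.
$$
The two densities need not be comparable, so we introduce
$$
\varrho=\tfrac12(\rho_1+\rho_2),\qquad\rho_-=\min(\rho_1,\rho_2),\qquad
\rho_+=\max(\rho_1,\rho_2).
$$
Lemma~\ref{L:weights} applies to these three weights, with $2A$ in place of $A$.
We also set
$$
R(t)=1+\norm{\rho_+(t)}_\infty,\qquad
\zeta=\sum_{i=1}^2\big(\sqrt{\rho_i}\,|u_i|+|\nabla\rho_i|\big).
$$
By \eqref{WD} and \eqref{WR},
\begin{equation}\label{zeta}
\norm{\zeta}_2\le C,\qquad\int\frac{\zeta^4}{\varrho}\,dx\le C\cD,\qquad
R^2\le C\log(e+\cD).
\end{equation}

\emph{Step 1: the equations.}
Using \eqref{kort} and $\frac12(\rho_1^2-\rho_2^2)=\varrho b$, we find
\begin{equation}\label{diff}
\left\{
\begin{aligned}
\partial_tb&=-\dv m,\qquad\partial_th=-\dv w-\Theta,\\
\partial_tm&=Lw-\nabla(1-\Delta)(\varrho b)-\dv\Sigma .
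\end{aligned}
\right.
\end{equation}
Here $\Theta=w\cdot\nabla\log\rho_1+u_2\cdot\nabla h$, and $\Sigma$ is the
difference between the values, for the two solutions, of
$$
\rho u\otimes u+\nabla\rho\otimes\nabla\rho
+\big(\tfrac12|\nabla\rho|^2+p(\rho)-\tfrac12\rho^2\big)\mathrm{Id}.
$$
Considering separately the sets $\{\rho_1\ge\rho_2\}$ and $\{\rho_1<\rho_2\}$,
one checks that $|h|\le C|b|$ and
\begin{equation}\label{pt1}
\begin{gathered}
|m-\rho_-w|+\big|\sqrt{\rho_1}\,u_1-\sqrt{\rho_2}\,u_2-\sqrt{\rho_-}\,w\big|
\le C\zeta|b|,\\
|\rho_+\nabla h-\nabla b|+|\nabla(\varrho b)-\varrho\nabla b|\le C\zeta|b|.
\end{gathered}
\end{equation}
Consequently,
\begin{equation}\label{pt2}
|\Sigma|+|\Theta|\le C\zeta\big(\sqrt{\rho_-}\,|w|+|\nabla b|+\zeta|b|\big)+CR^N|b|.
\end{equation}

The computations below are justified as follows. Each $\rho_i$ belongs to
$W^{1,3/2}((0,T)\times\T^2)$ and to $C^0([0,T];L^q)$ for all $q<\infty$. So the
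chain rule applies to $\log\rho_i$ and to $\varrho b^2$. By \eqref{zeta}, $R$
belongs to every $L^q(0,T)$ with $q<\infty$, and
$\norm{\zeta^2}_{4/3}\le C(R\cD)^{1/4}$. Since $L^{4/3}\subset H^{-1}$, we deduce
from \eqref{diff} that
$$
m\in L^2_tL^2_x\cap H^1_tH^{-2}_x,\qquad h\in L^2_tH^1_x\cap H^1_tH^{-1}_x .
$$
The quadratic functionals of Step 2 are therefore absolutely continuous, and
their derivatives are given by the product rule.

\emph{Step 2: an energy estimate in $L^2\times H^{-1}$.}
Introduce
$$
\varphi=(\nu-L)^{-1}m,\qquad\xi=\nabla(1-\Delta)^{-1}h,\qquad
\Phi=|\nabla\varphi|+|\nabla\xi|,
$$
and
$$
Y_0=\int m\cdot\varphi\,dx+\frac1\nu\int\varrho b^2\,dx,\qquad
J=\int m\cdot\xi\,dx .
$$
The first term of $Y_0$ is comparable to $\norm{m}_{H^{-1}}^2$, and
$|J|+\norm{\Phi}_2^2\le CY_0$. With the exponent $N$ of \eqref{pt2}, set
$$
P_1=\int\rho_-|w|^2,\qquad P_2=\int|\nabla b|^2,\qquad
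\cE=\int\zeta^2(\varrho b^2+\Phi^2)+R^NY_0 .
$$
We have $L\varphi=\nu\varphi-m$ and
$\nu(1-\Delta)\dv\varphi=\dv m=-\partial_tb$. Hence
$$
\frac12\ddt Y_0=-\int w\cdot m+\nu\int w\cdot\varphi
+\frac1{2\nu}\int b\,(\rho_1u_1+\rho_2u_2)\cdot\nabla b+\int\Sigma:\nabla\varphi .
$$
Since $|\rho_iu_i|\le C\sqrt\varrho\,\zeta$, the bounds \eqref{pt1} and
\eqref{pt2} give
\begin{equation}\label{Y0}
\frac12\ddt Y_0+P_1\le C(P_1+P_2+\cE)^{1/2}\cE^{1/2}.
\end{equation}
In the same way,
$$
\ddt J=-\int\nabla(\varrho b)\cdot\nabla h+\int w\cdot L\xi-\int m\cdot\Pi w
+\int\Sigma:\nabla\xi+\nu\int\Theta\dv\varphi .
$$
As $\rho_+/2\le\varrho\le\rho_+$, the first term on the right is at most
$-\frac12P_2+C(P_2+\cE)^{1/2}\cE^{1/2}$, by \eqref{pt1}. The second is at most
$C\norm{w}_2\norm{\nabla h}_2\le CP_1^{1/2}(P_2+\cE)^{1/2}$. For the third we use
\eqref{WQ}, which avoids the loss of a power of $R$:
$$
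\Big|\int m\cdot\Pi w\Big|\le\norm{m/\sqrt{\rho_-}}_2\norm{\sqrt{\rho_-}\,\Pi w}_2
\le C(P_1+\cE)^{1/2}P_1^{1/2}.
$$
The last two terms are bounded by the right-hand side of \eqref{Y0}. Thus
$$
\ddt J+\tfrac14P_2\le CP_1+C\cE .
$$
For a small constant $\eta>0$, the function $Y=Y_0+\eta J$ is comparable to $Y_0$
and satisfies
\begin{equation}\label{Y}
\ddt Y+c\,(P_1+P_2)\le C\cE .
\end{equation}

\emph{Step 3: two bounds for the error.}
By \eqref{zeta} and \eqref{WL},
$$
\int\zeta^2\varrho b^2\le R\Big(\int\frac{\zeta^4}{\varrho}\Big)^{1/2}
\Big(\int\varrho b^4\Big)^{1/2}\le CR(\cD Y)^{1/2}\norm{b}_{H^1}.
$$
Moreover $\norm{\zeta}_4^2\le C(R\cD)^{1/2}$. Since
$\norm{\nabla\xi}_4\le C\norm{h}_4\le C\norm{b}_4$, Ladyzhenskaya's inequality
gives $\norm{\Phi}_4^2\le CY^{1/2}(\norm{m}_2+\norm{b}_{H^1})$. Altogether,
$$
\cE\le CR(\cD Y)^{1/2}S+CR^NY,\qquad S:=\norm{b}_{H^1}+R^{-1/2}\norm{m}_2 .
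$$

On the one hand, \eqref{pt1} implies $S^2\le C(P_1+P_2+\cE)$. By Young's
inequality, $\cE\le\beta(P_1+P_2)+C_\beta(R^2\cD+R^N)Y$ for every $\beta>0$. So
\eqref{Y} and \eqref{zeta} give
\begin{equation}\label{b1}
\ddt Y\le C\cD\log(e+\cD)\,Y .
\end{equation}
This is not sufficient, because $\cD\log(e+\cD)$ is not known to be integrable.

On the other hand, $|m|\le\sqrt R\,\zeta$ implies $S\le C$. In addition $Y$ is
bounded by a constant $Y_*\ge1$, because $m$ is bounded in $L^{4/3}$. Hence
$\cE\le CR\cD^{1/2}+CR^N$, and by \eqref{zeta}
\begin{equation}\label{b2}
\ddt Y\le C\cD^{3/4}.
\end{equation}

At the times when $\cD^{1/4}Y\ge1$ we use \eqref{b2}, whose right-hand side is
then at most $C\cD Y$. At the other times we use \eqref{b1} together with
$\cD\le Y^{-4}$. In both cases,
$$
\ddt Y\le C\cD\,Y\log\frac{eY_*}{Y},
$$
where the right-hand side means $0$ when $Y=0$. Osgood's lemma now gives
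$$
\frac{Y(t)}{eY_*}\le\Big(\frac{Y(0)}{eY_*}\Big)^{\exp(-C\int_0^t\cD\,d\tau)}.
$$
Finally $c\,d^2\le Y\le Cd$, since
$\int\varrho b^2\le\norm{\varrho b}_2\norm{b}_2$. This proves statement $i)$ of
Theorem~\ref{T2}. In particular, finite-energy solutions are determined by their
data.

\subsection{Passage to the limit}

We now prove Theorem~\ref{main} and statement $ii)$ of Theorem~\ref{T2}. Let
$\cK$ be as in that statement. For Theorem~\ref{main} one takes a single point.

\emph{Existence.}
Mollify both components of each element $(\rho_0,\sqrt{\rho_0}\,u_0)$ of $\cK$ at
the scales $1/n$, with a nonnegative kernel. The resulting set is relatively
compact and its densities are at least $c_0$. By Proposition~\ref{P:low}, the
corresponding smooth solutions exist on a common interval $[0,T]$, with densities
at least $c_0/2$. By \eqref{energy} and Lemma~\ref{L:entropy}, their sizes and
the integrals of their dissipations are uniformly bounded.

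Fix an element of $\cK$ and let $(\rho^n,u^n)$ be its approximate solutions. By
statement $i)$ of Theorem~\ref{T2}, $(\rho^n,\rho^nu^n)$ converges in
$C^0([0,T];L^2\times H^{-1})$. With the notations of the previous paragraph,
$$
\int\rho_1|w|^2=\int m\cdot w-\int b\,u_2\cdot w\le C\,d\,\cD^{1/2},
$$
so $u^n$ converges in $L^2_{t,x}$. By interpolation, so does
$\nabla\sqrt{\rho^n}$. These two sequences are bounded in $L^4_{t,x}$, hence they
converge in $L^3_{t,x}$, while $\rho^n$ converges in every $L^q_{t,x}$ with
$q<\infty$. We can therefore pass to the limit in \eqref{NSK} and \eqref{kort}.
The limit $(\rho,u)$ is a finite-energy solution on $[0,T]$, with $\rho\ge c_0/2$
and $E(t)\le E(0)$ for all $t$.

\emph{Regularity.}
Along a subsequence, $\cD_n\,dt$ converges weakly to a finite measure on $[0,T]$.
Choose $t_1>0$ such that $(0,t_1]$ has measure less than $\eps_0$. For each
$\tau\in(0,t_1)$ we then have $\int_\tau^{t_1}\cD_n\,dt\le\eps_0$ for large $n$.
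By statement $i)$ of Corollary~\ref{C:reg}, the limit is smooth on $(0,t_1]$.

Extend it from there to a maximal smooth solution on $(0,T^*)$. Statement $ii)$
of Corollary~\ref{C:reg} is then statement $iii)$ of Theorem~\ref{main}. Any
finite-energy solution on an interval $[0,T']$ with the same data coincides with
the maximal solution as long as both are defined, by uniqueness. Its density is
bounded below, so $T'<T^*$. This proves statement $ii)$ of Theorem~\ref{main},
and shows that $T<T^*$.

As in the proof of Proposition~\ref{P:low}, $(\rho,\sqrt\rho\,u)(t)$ tends weakly
to the data as $t\to0$, and $\int W(\rho(t))$ tends to $\int W(\rho_0)$. Since
$E(t)\le E(0)$, the convergence is strong. The energy identity holds between
positive times, hence also from $t=0$. This proves statement $i)$ of
Theorem~\ref{main}.

\emph{Continuity of the flow.}
Consider a convergent sequence of data in $\cK$, with solutions $(\rho^n,u^n)$,
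and let $(\rho,u)$ be the solution for the limit. Let $t_n\to t$ in $[0,T]$. By
statement $i)$ of Theorem~\ref{T2} and the uniform bounds,
$(\rho^n,\sqrt{\rho^n}\,u^n)(t_n)$ tends weakly to $(\rho,\sqrt\rho\,u)(t)$ in
$H^1\times L^2$, and $u^n$ tends weakly to $u$ in $L^2(0,T;H^1)$. The two terms
on the left of \eqref{energy} are lower semicontinuous along this sequence, and
their sum converges to the corresponding sum for $(\rho,u)$. So each of them
converges, and the convergence in $H^1\times L^2$ is strong. As $(t_n)$ was
arbitrary, it is uniform on $[0,T]$.

\subsection{The Cauchy problem for smooth data}\label{S:smooth}

We finish with Proposition~\ref{P:smooth} (compare \cite{HL,Ko}). We use the
following standard theorem (see \cite[Chapter~15]{Ta}). Consider on the torus a
system
$$
\partial_tU=\sum_{j,k}A_{jk}(U)\partial_j\partial_kU+B(U,\nabla U)
$$
with smooth coefficients. Assume that it is parabolic in the sense of Petrovskii
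near the range of a smooth initial datum, which means that the eigenvalues of
$\sum A_{jk}\xi_j\xi_k$ have positive real part for $|\xi|=1$. Then it has a
unique smooth solution on some time interval.

Apply this to $U=(\rho,y,u)$ and
\begin{align*}
\partial_t\rho&=\Delta\rho-\dv y-u\cdot y-\rho\dv u,\\
\partial_ty&=\Delta y-\nabla\dv y-\nabla(u\cdot y+\rho\dv u),\\
\partial_tu&=\rho^{-1}Lu+\nabla\dv y-u\cdot\nabla u-W''(\rho)y,
\end{align*}
with $y(0)=\nabla\rho_0$. The eigenvalues are $1$, $1$, $\mu/\rho$ and the two
roots of $s^2-(\nu/\rho)s+\rho=0$. They have positive real part when $\rho>0$.
The function $y-\nabla\rho$ solves the heat equation and vanishes initially, so
$y=\nabla\rho$ and the system reduces to \eqref{nc}. This proves
Proposition~\ref{P:smooth}.

\end{document}
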